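\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dH}{\dot H}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
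\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Ltx}{{L^2_tL^2_x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Asymptotic stability in the critical space\\ for the Hartree equation for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-5mm}

\begin{abstract}
We consider homogeneous steady states of the Hartree equation for random fields in dimension $d\ge3$.
We prove that linear stability implies asymptotic stability under small perturbations in the scaling-critical space $L^2_\omega\dH^{d/2-1}_x$, with no localization or low-frequency condition.
The interaction only needs a bounded Fourier transform, and the momentum distribution only needs to satisfy a scale-invariant size condition.
For more regular interactions, perturbations in $L^2_\omega L^2_x$ are allowed, and for $d\ge5$ the momentum distribution may be a singular measure.
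The displacement of the background scatters in an operator norm.
We show that this norm cannot in general be replaced by the mean-square Sobolev norm, and that stability in the operator norm fails for $d=1,2$.
\end{abstract}

\noindent{\bf 2020 MSC} Primary, 35Q40. Secondary, 35B35, 35B40, 35Q55.

\noindent{\bf Keywords---}Hartree equation, Random fields, Asymptotic stability, Critical space, Nonlinear response.

\tableofcontents

\section{Introduction}
The subject of this paper is de Suzzoni's equation \cite{dS}
\begin{equation}\label{NLH}\tag{NLH}
i\partial_tX=-\Delta X+(w*\E[|X|^2])X
\end{equation}
for a random field $X(t,x,\omega)$, where $x\in\R^d$ and $\omega$ ranges over a probability space $\Omega$.
The interaction $w$ is a real distribution, and its Fourier transform $\wh w(k)=\int e^{-ik\cdot x}w(x)dx$ is assumed to be bounded.
Expanding $X$ in an orthonormal basis of $\fh:=L^2(\Omega)$ turns \eqref{NLH} into the Hartree system for a family of orbitals.
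The form \eqref{NLH} also makes sense for a gas of positive density in the whole space.

Such a gas at rest is described by a finite positive measure $\nu$ on $\R^d$, its momentum distribution.
Let $\int\cdot\,dW_\nu:L^2(\nu)\to\fh$ be the Wiener integral, which is an isometry, and set
\[
Y(t,x):=\int_{\R^d}e^{ix\cdot\xi-it|\xi|^2}dW_\nu(\xi),\qquad Y_0:=Y(0).
\]
Then $\E[|Y|^2]=\nu(\R^d)$ is constant.
Hence $Y$ solves \eqref{NLH} up to a phase $e^{-imt}$, which we remove once and for all, and its law is invariant under translations in $(t,x)$.
The usual case is $d\nu=|f|^2d\xi$. Examples are
\begin{itemize}
\item the Fermi gas at zero temperature, $|f|^2=1_{\{|\xi|\le1\}}$;
\item the Fermi, Bose and Boltzmann gases at positive temperature;
\item the monochromatic random wave, for which $\nu$ is the surface measure of a sphere.
\end{itemize}

We recall what is known about the stability of $Y$.
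Collot and de Suzzoni proved scattering for regular $f$, when $d\ge4$ in \cite{CS1} and when $d=2,3$ in \cite{CS2}.
Their perturbations are localized; for $d=3$ they lie in $L^2_\omega H^{1/2}_x\cap L^{3/2}_xL^2_\omega$.
Hadama \cite{H1} considered radial $f$ such that the Fourier transform of $|f|^2$ is integrable along rays, a class containing the Fermi gas at zero temperature.
In \cite[Theorem 1.2]{H1}, $d\ge3$, $w$ is regular, and the data lie in $L^2_\omega(\dH^{1-d/2}_x\cap\dH^{1/4}_x)$.
In \cite[Theorem 1.3]{H1}, $d=3$, $w$ is a finite measure, $f$ satisfies a further regularity condition, and the data lie in $L^2_\omega(\dH^{-1/2}_x\cap\dH^{1/2}_x)$.

The covariance of $X$ solves the Hartree equation for density matrices, whose study at positive density was begun by Lewin and Sabin \cite{LS1,LS2}.
Chen, Hong and Pavlovi\'c \cite{CHP} treated Hilbert--Schmidt perturbations with more than $d/2-1$ derivatives, for a class of regular $w$.
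Hadama \cite{H2} for $d=3$, and Borie, Hadama and Sabin \cite{BHS} for $d\ge3$, reached $d/2-1$ derivatives and singular $w$, for perturbations in the Schatten class $\fS^{2d/(d+1)}$.
The first of these papers assumes $\jb\xi^2|f|^2\in L^1\cap L^\infty$.
The second assumes $\jb\xi^{2(d-2)}|f|^2\in L^\infty$ and a regularity condition on $|f|^2$.
For decay rates with smooth localized data, see \cite{You}.

The results of \cite{H2,BHS} do not cover general data in $L^2_\omega H^{d/2-1}_x$, because such data change the covariance by an operator which is only Hilbert--Schmidt.
For data in $L^2_\omega\dH^{d/2-1}_x$ this operator need not even be bounded.
The difficulty lies at low frequencies: the density of the perturbation need not belong to $\Ltx$.
In this paper we work without that bound.

\subsection{Main results}
We take $t\in[0,\infty)$ throughout; negative times are treated in the same way.
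With $Z:=X-Y$, the problem is
\begin{equation}\label{IVP}\tag{IVP}
\left\{\begin{array}{l}
i\partial_tX=(-\Delta+V)X,\\
V=w*\rho,\quad\rho=\E[|X|^2]-\nu(\R^d),\\
X(0)=Y_0+Z_0.
\end{array}\right.
\end{equation}
Here $w*$ is the Fourier multiplier with symbol $\wh w$. We write
\[
s:=\frac d2-1,\quad r:=\frac{2d}{d-1},\quad\cV:=L^2_t\dH^s_x,\quad S(t):=e^{it\Delta},\quad DF(t):=-i\int_0^tS(t-\tau)F(\tau)d\tau,
\]
and $S_V(t)$ is the propagator of $-\Delta+V$ from time $0$.
Define
\[
MV:=2\re\E[\ov YD(VY)],\qquad Lu:=M(w*u),
\]
extended complex-linearly from real functions.
As in \cite{H1}, linear stability means that $(1-L)^{-1}$ is bounded on $\Ltx$:
\begin{equation}\label{Pen}
\|u\|_{L^2([0,T]\times\R^d)}\le C_L\|(1-L)u\|_{L^2([0,T]\times\R^d)}\quad\text{for all }T\text{ and }u.
\end{equation}
We identify a random field $u$ with the operator $\fh\ni h\mapsto\E[uh]$, and set
\[
\|u\|_{\cB^a}:=\sup_{\|h\|_\fh=1}\|\E[uh]\|_{\dH^a}.
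\]
The norm of $L^2_\omega\dH^a_x$ is the Hilbert--Schmidt norm of the same operator.

\begin{theorem}\label{main}
Let $d\ge3$ and $0\le\sigma\le s$. Let $d\nu=|f|^2d\xi$, where $f\in L^2$ and
\begin{equation}\label{size}
[f]_\sigma^2:=\sum_{N\in2^{\mathbb Z}}N^{d-2}(1+N)^{(1-2\sigma)_+}\|f\|^2_{L^\infty(N/2<|\xi|\le N)}<\infty.
\end{equation}
If $\sigma<s$, let
\begin{equation}\label{wcond}
\jb k^{s-\sigma}\wh w\in L^\infty\cap L^{\frac d{s-\sigma},\infty};
\end{equation}
if $\sigma=s$, let $\wh w\in L^\infty$. Assume \eqref{Pen}.
Then there are $\varepsilon_0,C>0$, depending only on $d,\sigma,[f]_\sigma,C_L$ and these norms of $\wh w$, with the following property.

If $\|Z_0\|_{L^2_\omega\dH^\sigma_x}\le\varepsilon_0$, then \eqref{IVP} has a unique global solution $X=S_V(t)(Y_0+Z_0)$ with $V\in L^2_{\rm loc}\dH^s_x$.
The two parts $Z'=S_VZ_0$ and $Z''=(S_V-S)Y_0$ of $Z$ satisfy
\[
\|V\|_\cV+\sup_t\|Z'(t)\|_{L^2_\omega\dH^\sigma_x}+\sup_t\|Z''(t)\|_{\cB^s}\le C\|Z_0\|_{L^2_\omega\dH^\sigma_x},
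\]
and they scatter: there are $Z'_+,Z''_+$ such that, as $t\to\infty$,
\[
S(-t)Z'(t)\to Z_+'\ \text{ in }L^2_\omega\dH^\sigma_x,\qquad S(-t)Z''(t)\to Z_+''\ \text{ in }\cB^s.
\]
If $\sigma=s$, then $\rho\in\cV$, with the same bound as $V$.
If $f\in L^\infty$, the statements on $Z''$ hold in $\cB^a$ for each $0\le a\le s$, with a constant that also depends on $\|f\|_\infty$.
\end{theorem}

\begin{remark}
(i) For $\sigma=s$ the theorem includes the cubic equation $w=c\delta$.
Both $L^2_\omega\dH^s_x$ and $[f]_s$ are invariant under its scaling.
Condition \eqref{size} then holds if $|f|^2\ls\jb\xi^{2-d-\epsilon}$ for some $\epsilon>0$. No regularity or symmetry of $f$ is needed.

(ii) If $|\wh w|\ls\jb k^{2-d}$ and $|f|^2\ls\jb\xi^{1-d-\epsilon}$, one can take $\sigma=0$, that is, data in $L^2_\omega L^2_x$.
We do not need $\wh w(0)=0$, even for $d=3$.

(iii) The constants do not depend on the total density $\|f\|_2^2$.
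\end{remark}

The second theorem replaces \eqref{size} by the condition
\begin{equation}\label{cauchy}
\sup_{|e|=1,\ \im z>0}|C_e(z)|<\infty,\qquad C_e(z):=\int\frac{d\nu(\xi)}{e\cdot\xi-z}.
\end{equation}
It holds whenever $\sup_{|e|=1}\int_0^\infty|\wh\nu(\tau e)|d\tau<\infty$.
So it contains the class of \cite{H1}, and also the monochromatic random wave for $d\ge4$.

\begin{theorem}\label{measure}
Let $d\ge3$ and $\max(0,\frac{5-d}4)\le\theta\le1$.
Let $w\in L^1\cap L^{d/2}$ satisfy $|\wh w(k)|\ls|k|^\theta$. Assume \eqref{cauchy} and \eqref{Pen}.
If $\|Z_0\|_{L^2_\omega L^2_x}$ is small enough, then \eqref{IVP} has a unique global solution with $Z\in C_tL^2_\omega L^2_x\cap L^4_{\rm loc}L^r_xL^2_\omega$.
Moreover $V\in L^2_tL^d_x$, and there is $Z_+$ such that
\[
Z(t)-S(t)Z_+\to0\ \text{ in }L^2_xL^2_\omega+L^q_xL^2_\omega\ \text{ as }t\to\infty,\qquad\frac1q=\frac12-\frac{1-\theta}d.
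\]
\end{theorem}

For $d\ge5$ one may take $\theta=0$. For $\theta=1$ the scattering holds in $L^2_\omega L^2_x$.

The next two theorems show that neither the operator norm nor the restriction $d\ge3$ can be dropped from Theorem \ref{main}.
In both, $f\in C_c^\infty(\{|\xi|<1\})$ is radial, $0\le f\le1$, and $f=1$ on $\{|\xi|\le\frac12\}$.

\begin{theorem}\label{growth}
Let $d=3$ and $w=c\delta$ with $c\ne0$ small, so that Theorem \ref{main} applies with $\sigma=\frac12$.
For a residual set of data $Z_0$ in a small ball around $0$ in $L^2_\omega(\dH^{-1/2}_x\cap\dH^{1/2}_x)$, we have
\[
\rho\notin L^2_t\dH^b_x\ \text{ for every }b<\tfrac12,\qquad\|Z(t)\|_{L^2_\omega\dH^{1/2}_x}\to\infty\ \text{ as }t\to\infty.
\]
\end{theorem}

\begin{theorem}\label{lowdim}
Let $d\in\{1,2\}$. There is a Schwartz function $w$ satisfying \eqref{Pen} with the following property.
For every $\varepsilon>0$ there is $Z_0$, with frequencies in the unit ball and $\|Z_0\|_{L^2_\omega L^2_x}\le\varepsilon$, such that $\|Z(t)\|_{\cB^0}\ge1$ for some $t>0$.
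\end{theorem}

\begin{remark}[Comparison with \cite{H1}]
For $f$ satisfying \eqref{size}, Theorem \ref{main} removes from both theorems of \cite{H1} the negative Sobolev norm of the data and the symmetry and regularity of $f$.
It also extends \cite[Theorem 1.3]{H1} to all $d\ge3$ and all bounded $\wh w$.
The potentials of \cite[Theorem 1.2]{H1} satisfy \eqref{wcond} with $\sigma=\frac14$.
For $d\ne4$, Theorem \ref{measure} applies to every pair $(f,w)$ of \cite[Theorem 1.2]{H1}, with data only in $L^2_\omega L^2_x$.

Our conclusions are stated in weaker norms than those of \cite{H1}, and this is unavoidable.
Theorem \ref{growth} shows that two assertions of \cite[Theorem 1.3]{H1}, namely $\rho\in L^2_tH^{1/2}_x$ and scattering in $L^2_\omega\dH^{1/2}_x$, fail for generic data in the class stated there.
The discrepancy comes from the low-frequency cases of \cite[Proposition 4.1]{H1}; see \eqref{plambda}.
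The results of \cite{CS2,H2,BHS} concern other classes of data and are not affected.
\end{remark}

\begin{remark}[What remains open]
For $d=3,4$ and $\wh w(0)\ne0$, we do not know whether \eqref{cauchy} can replace \eqref{size}.
The instability in Theorem \ref{lowdim} is a phase shift. It does not exclude stability of the covariance for $d=2$.
\end{remark}

\subsection{Strategy}
As in \cite{LS2,H1}, we solve a closed equation for one scalar function. Write
\[
\cN(V):=\E[|S_VY_0|^2]-\nu(\R^d)-MV,\qquad\cC(V)Z_0:=\E[\ov{S_VY_0}\,S_VZ_0].
\]
Then \eqref{IVP} becomes
\begin{equation}\label{IVP*}\tag{IVP*}
V=(1-L)^{-1}w*\Big(\cN(V)+2\re\cC(V)Z_0+\E[|S_VZ_0|^2]\Big).
\end{equation}
Theorem \ref{main} is reduced to the following proposition, in which the potentials are real.

\begin{proposition}\label{key}
Let $d\ge3$, $0\le\sigma\le s$ and $\sigma_*=\max(\sigma,\frac12)$. Let $f\in L^2$ satisfy \eqref{size}.
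If $\|V\|_\cV$ is small, then $S_VY_0$ is a locally square integrable $\fh$-valued function of $(t,x)$, and
\[
\cN(V)=\sum_{n\ge2}\cN_n(V,\dots,V),\qquad\cC(V)=\sum_{n\ge0}\cC_n(V,\dots,V),
\]
where $\cN_n$ and $\cC_n$ are $n$-linear and, with $C=C(d,\sigma)$,
\begin{align*}
\|\cN_n(V_1,\dots,V_n)\|_\cV&\le C^n[f]_\sigma^2\prod_j\|V_j\|_\cV,\\
\|\cC_n(V_1,\dots,V_n)Z_0\|_{L^2_t\dH^{\sigma_*}_x+L^2_t\dH^\sigma_x}&\le C^{n+1}[f]_\sigma\|Z_0\|_{L^2_\omega\dH^\sigma_x}\prod_j\|V_j\|_\cV.
\end{align*}
\end{proposition}

Since $\cN$ is linear in $\nu$ and $\cV$ is scale invariant, it suffices to treat bounded $f$ supported in the unit ball.
The terms of order $n\ge3$ are handled in Schatten classes by triangular truncation, a method taken from \cite{H2,BHS}.

The main point is the quadratic term.
It contains a cancellation, which was used in \cite{LS2,CS2,H1} together with decay of $\wh\nu$ and an $\Ltx$ bound on $V$. We have neither.
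Instead, we use the Jacobi identity to put the factor of lowest frequency in a commutator with one of the other two factors.
This commutator is small in Hilbert--Schmidt norm and almost orthogonal in time, whatever $f$ is.

\subsection{Organization}
Section 2 concerns the linear response, and Section 3 collects known tools.
In Section 4 we prove smoothing estimates for a background perturbed by low-frequency potentials.
Proposition \ref{key} is proved in Section 5, Theorems \ref{main} and \ref{measure} in Section 6, and Theorems \ref{growth} and \ref{lowdim} in Section 7.

\section{Linear response}
Applying $D$ to each plane wave in $Y$ gives
\begin{equation}\label{profile}
\begin{split}
D(VY)(t,x)&=\int e^{ix\cdot\xi-it|\xi|^2}\zeta(t,x,\xi)dW_\nu(\xi),\\
\wh\zeta(t,k,\xi)&=-i\int_0^te^{-i(t-\tau)(|k|^2+2k\cdot\xi)}\wh V(\tau,k)d\tau.
\end{split}
\end{equation}
This leads to the formula of \cite{LS2,CS1}:
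\begin{equation}\label{M}
\wh{MV}(t,k)=\int_0^t\kappa_k(t-\tau)\wh V(\tau,k)d\tau,\qquad\kappa_k(t)=-2\sin(t|k|^2)\wh\nu(2tk).
\end{equation}
Since $|\kappa_k|\le2\nu(\R^d)$, the Volterra operator $1-L$ is bounded and invertible on $L^2([0,T],\dH^a)$ for finite $T$.
Its inverse is causal and commutes with Fourier multipliers in $x$.
Therefore \eqref{Pen} implies that $(1-L)^{-1}$ is bounded on $L^2_t\dH^a_x$ for every $a$.

\begin{lemma}\label{linear}
{\rm(i)} On $L^2_t\dH^a_x$ we have $\|M\|\le\sup_k\|\kappa_k\|_{L^1}\le\frac12\sup_{|e|=1}\int_0^\infty\tau|\wh\nu(\tau e)|d\tau$.
If this is finite, \eqref{Pen} holds whenever $\|\wh w\|_\infty$ is small.

{\rm(ii)} Assume \eqref{cauchy}. Then the image of $\nu$ under $\xi\mapsto e\cdot\xi$ has a density bounded uniformly in $|e|=1$, and $\||\na|MV\|_\Ltx\ls\|V\|_\Ltx$.
\end{lemma}

\begin{proof}
Part (i) follows from $|\sin(t|k|^2)|\le t|k|^2$ and Young's inequality.
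In (ii), $\pi^{-1}\im C_e$ is the Poisson integral of the image measure, which gives the first claim.
For $\re\la>0$, the Laplace transform of $\kappa_k$ equals
\[
\frac1{2|k|}\Big(C_e\big(z+\tfrac{|k|}2\big)-C_e\big(z-\tfrac{|k|}2\big)\Big),\qquad e=\frac k{|k|},\quad z=\frac{i\la}{2|k|}.
\]
Plancherel's theorem gives the second claim.
\end{proof}

The sufficient condition stated after \eqref{cauchy} follows from $C_e(z)=i\int_0^\infty e^{iz\tau}\wh\nu(\tau e)d\tau$.
Part (i) applies to Schwartz $|f|^2$, to the Fermi gas at zero temperature for $d\ge4$, and to the monochromatic random wave for $d\ge6$.
For the Fermi gas at zero temperature in $d=3$, \eqref{Pen} holds for small $\wh w\le0$ by \cite[Proposition 1.6]{H1}.

\section{Preliminaries}
In Sections 3--6, $d\ge3$. For functions with values in $\fh$, or in another Hilbert space, put
\[
\|u\|_{\cS^a}:=\||\na|^au\|_{L^\infty_tL^2_x\fh\,\cap\,L^4_tL^r_x\fh},\qquad\|F\|_{\cF^a}:=\||\na|^aF\|_{L^{4/3}_tL^{r'}_x\fh}.
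\]
The Strichartz estimates \cite{KT} extend to such functions by Minkowski's inequality:
\begin{align}
\|Su_0+DF\|_{\cS^a}&\ls\|u_0\|_{L^2_\omega\dH^a_x}+\|F\|_{\cF^a},\label{str}\\
\|Su_0+DF\|_{L^2_tL^{2d/(d-2)}_x\fh}&\ls\|u_0\|_{L^2_x\fh}+\|F\|_{L^1_tL^2_x\fh}.\label{endpoint}
\end{align}
Note that $\cV\subset L^2_tL^d_x$ and $\frac1{r'}=\frac1r+\frac1d$.

\begin{lemma}\label{product}
Let $0\le a,b\le s$ and $0\le c\le\min(a,b)$. Then
\begin{align}
\|Vu\|_{\cF^a}&\ls\|V\|_\cV\|u\|_{\cS^a},\label{prod1}\\
\||\na|^c\E[\ov uv]\|_{L^2_tL^q_x}&\ls\|u\|_{\cS^a}\|v\|_{\cS^b},\qquad\frac1q=\frac12+\frac{s+c-a-b}d.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
By Sobolev's inequality, $|\na|^aV\in L^2_tL^{d/(1+a)}_x$.
Also, if $u\in\cS^a$ and $0\le c\le a$, then $|\na|^cu\in L^4_tL^p_x\fh$ with $\frac1p=\frac1r-\frac{a-c}d>0$.
Both estimates now follow from the fractional Leibniz rule \cite{GO}.
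The Hilbert-valued forms of these two inequalities are obtained by applying the scalar ones to Gaussian sums of the coordinates of $u$ and $v$, and averaging.
\end{proof}

Thus, for small $\|V\|_\cV$, the series $S_Vu_0=\sum_n(DV)^nSu_0$ converges geometrically in $\cS^a$, $0\le a\le s$.
For general $V\in L^2_{\rm loc}\dH^s_x$ one defines $S_V$ by subdividing time.
The operators $\cW(t):=S(-t)S_V(t)=1-i\int_0^tS(-\tau)VS_V(\tau)d\tau$ satisfy, for small $V$,
\begin{equation}\label{wave}
\|\cW(t)-\cW(t')\|_{\dH^a\to\dH^a}\ls\|V\|_{L^2([t,t'],\dH^s)},\qquad0\le a\le s.
\end{equation}
In particular $\cW(t)$ has a norm limit $\cW_+$ as $t\to\infty$.

Let $\fS^p$ be the Schatten classes, and put $P:=-i\na$, $\wt F(t):=S(-t)F(t)S(t)$ and $A(F):=\int_0^\infty\wt F(t)dt$.
We use three more known results.
\begin{itemize}
\item \emph{The Christ--Kiselev lemma} \cite{CK}. If an operator with operator-valued kernel $T(t,\tau)$ is bounded from $L^p_\tau$ to $L^q_t$ and $p<q$, then so is the operator with kernel $1_{\tau<t}T(t,\tau)$, with norm larger by at most a factor $C_{p,q}$.
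\item \emph{The Gohberg--Kre\u\i n theorem} (\cite[Theorem III.6.2]{GK}; see \cite[Section 3.1]{H2}). The same truncation is bounded on $\fS^p(\Ltx)$ for $1<p<\infty$.
\item \emph{The orthonormal Strichartz estimate} \cite[Theorem 2]{FLLS}:
\begin{equation}\label{FLLS}
\|A(F)\|_{\fS^{2d}}\ls\|F\|_{L^2_tL^d_x}.
\end{equation}
\end{itemize}

\section{Randomized Strichartz estimates}
Let $k\ne0$, and let $\mu$ be a positive measure whose image under $\xi\mapsto\xi\cdot k/|k|$ has density at most $\Gamma$.
In any dimension, Plancherel's theorem and duality give
\begin{equation}\label{aver}
\Big\|\int e^{2itk\cdot\xi}\varphi(t)dt\Big\|_{L^2(\mu)}^2\le\frac{\pi\Gamma}{|k|}\|\varphi\|_{L^2_t}^2,\qquad
\Big\|\int e^{-2itk\cdot\xi}\phi(\xi)d\mu\Big\|_{L^2_t}^2\le\frac{\pi\Gamma}{|k|}\|\phi\|^2_{L^2(\mu)}.
\end{equation}
For $d\mu=|m|^2d\xi$, we can take for $\Gamma$ the supremum of the integrals of $|m|^2$ over hyperplanes normal to $k$.
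The next two lemmas are versions of the smoothing estimates of \cite{CS1,CS2} and \cite{CHP}.

\begin{lemma}\label{RS}
Assume \eqref{cauchy}. Then
\begin{gather*}
\|\E[\ov Y(Su_0+DF)]\|_{L^2_t\dH^{1/2}_x}\ls\|u_0\|_{L^2_\omega L^2_x}+\|F\|_{\cF^0},\\
\Big\|\int_0^\infty S(-t)(VY)dt\Big\|_{L^2_\omega L^2_x}+\|D(VY)\|_{\cS^0}\ls\|V\|_{L^2_t\dH^{-1/2}_x}.
\end{gather*}
\end{lemma}

\begin{proof}
The bound on the integral follows from the computation \eqref{profile}, from \eqref{aver} with $\mu=\nu$, and from Lemma \ref{linear}(ii).
Its dual is the first estimate with $F=0$.
The rest follows from \eqref{str} and the Christ--Kiselev lemma, since $\frac43<2<4$.
\end{proof}

If an operator $Q$ on $L^2_x$ has kernel $Q(\eta,\xi)$ in Fourier variables, its density is given by $\wh{\rho[Q]}(k)=\int Q(\xi+k,\xi)d\xi$.
For random fields, $\rho[uv^*]=\E[u\ov v]$.

\begin{lemma}\label{trace}
Let $\Pi=1_B(P)$, where $B$ is a ball of radius $R\ge1$. Then
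\begin{equation}\label{trace1}
\|A(F)\Pi\|_{\fS^2}\ls R^{\frac{d-1}2}\|F\|_{L^2_t\dH^{-1/2}_x}.
\end{equation}
If $B$ is centered at $0$ and $|a|\le s$, then
\begin{equation}\label{trace2}
\big\||\na|^{1/2}\jb\na^a\rho[S(t)|\na|^{-a}Q\Pi S(-t)]\big\|_\Ltx\ls R^d\|Q\|_{\fS^2}.
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by $S(t)$ multiplies $Q(\xi+k,\xi)$ by $e^{-it(|k|^2+2k\cdot\xi)}$.
We apply \eqref{aver} for each $k$ and integrate in $k$.
For \eqref{trace1} take $m=1_B$. For \eqref{trace2} take $m=|\xi+k|^{-a}1_B(\xi)$.
The hyperplane integrals of $|m|^2$ are $O(R^{d-1}|k|^{-2a})$ if $|k|\ge2R$. They are $O(R^{d-1-2a})$ if $|k|\le2R$, because $2a<d-1$.
In both cases they are $O(R^{2d}\jb k^{-2a})$.
\end{proof}

From here until the last step of Section 5 we assume
\begin{equation}\label{unit}
d\nu=g\,d\xi,\qquad g=|f|^2\le1_{\{|\xi|\le1\}}.
\end{equation}
Then $Y_0:\fh\to L^2_x$ is bounded, and $\gamma:=Y_0Y_0^*=(2\pi)^dg(P)$.
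All frequency cutoffs on potentials are sharp.
We write $V^\flat:=1_{\{|P|\le1\}}V$ and $V^\sharp:=V-V^\flat$, and for dyadic $K$ we write $V_K:=1_{\{K/2<|P|\le K\}}V$.

\begin{lemma}\label{slow}
Let $n\ge0$ and $y=DV_1^\flat DV_2^\flat\cdots DV_n^\flat Y$, where $\|V_j\|_\cV\le1$. Then, for $0\le a\le s$,
\begin{align}
\sup_{t,x}\|y(t,x)\|_\fh&\le C^{n+1},\label{slow1}\\
\big\||\na|^{1/2}\jb\na^a\E[\ov y(Su_0+DF)]\big\|_\Ltx&\le C^{n+1}\big(\|u_0\|_{L^2_\omega\dH^a_x}+\|F\|_{\cF^a}\big),\label{slow2}\\
\|D(V^\sharp y)\|_{\cS^s}&\le C^{n+1}\|V\|_\cV.\label{slow3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{str} and \eqref{prod1}, $y(t):\fh\to L^2_x$ has norm at most $C^{n+1}$.
Moreover $y=\Pi y$ with $\Pi=1_{\{|P|\le n+1\}}$. Bernstein's inequality gives \eqref{slow1}.

We next prove \eqref{slow2} with $F=0$, for all $|a|\le s$.
The operator $B:=|\na|^au_0:\fh\to L^2_x$ is Hilbert--Schmidt, and hence so is $Y_0B^*$. We have
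\[
\E[\ov ySu_0]=\rho\big[S(t)|\na|^{-a}(y(t)B^*)^*\big].
\]
For $n=0$ we apply \eqref{trace2} directly.
For $n\ge1$, regard $Y_0B^*$ as a square integrable Hilbert-valued function of $x$.
Multiplication by $V_j^\flat$ maps $L^2_tL^{2d/(d-2)}_x$ to $L^1_tL^2_x$. So $n$ applications of \eqref{endpoint} give
\[
y(t)B^*=S(t)\int_0^tQ(\tau)d\tau,\qquad Q=\Pi Q,\qquad\int_0^\infty\|Q(\tau)\|_{\fS^2}d\tau\le C^{n+1}\|B\|_{\fS^2}.
\]
We apply \eqref{trace2} to $Q(\tau)^*$ and use Minkowski's inequality in $\tau$.
The term $DF$ is then covered by the Christ--Kiselev lemma.

The dual of the case $a=-s$ gives
\[
\Big\|\int_0^\infty S(-t)(V^\sharp y)dt\Big\|_{L^2_\omega\dH^s_x}\le C^{n+1}\||\na|^{-1/2}\jb\na^sV^\sharp\|_\Ltx\ls C^{n+1}\|V\|_\cV.
\]
Now \eqref{str} and the Christ--Kiselev lemma give \eqref{slow3}.
\end{proof}

\section{Nonlinear analysis}
We call $DV_1\cdots DV_nY$ a \emph{chain}, and split each of its potentials into a $\flat$ part and a $\sharp$ part.
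A chain with only $\flat$ factors satisfies \eqref{slow1}.
A chain with a $\sharp$ factor is bounded in $\cS^s$ by $C^n\prod\|V_j\|_\cV$: use \eqref{slow3} at the innermost $\sharp$ factor, and \eqref{prod1} afterwards.
Hence $S_VY_0\in L^\infty_{t,x}\fh+\cS^s$ for small $V$, and $\E[|S_VY_0|^2]=\sum_{p,q\ge0}R_{p,q}(V,\dots,V)$, where
\[
R_{p,q}(V_1,\dots,V_n):=\E\big[\ov{DV_1\cdots DV_pY}\;DV_{p+1}\cdots DV_nY\big],\qquad n=p+q.
\]
The terms with $n\le1$ add up to $\nu(\R^d)+MV$.
Each $R_{p,q}$ is continuous from $\cV^n$ to $L^1_{\rm loc}$.
So we may assume below that the potentials have bounded time support and finitely many dyadic pieces.

\subsection{The quadratic term}
The operator $\cW\gamma\cW^*$ solves $i\partial_t(\cW\gamma\cW^*)=[\wt V,\cW\gamma\cW^*]$.
Iterating this twice shows that the terms with $n=2$ add up to $\cN_2(V,V)$, where $\iint F_0\,\cN_2(F_1,F_2)\,dxdt=-\Lambda(F_0,F_1,F_2)$ and
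\[
\Lambda(F_0,F_1,F_2):=\int_{t_0>t_1>t_2>0}\Tr\Big(\gamma\big[[\wt F_0(t_0),\wt F_1(t_1)],\wt F_2(t_2)\big]\Big)dt_0dt_1dt_2.
\]
For $F_j\in\Ltx$ with bounded frequencies, a large frequency cutoff can be inserted between the factors.
Each $\wt F_j$ then becomes Hilbert--Schmidt, which justifies the operations on traces below.

\begin{lemma}\label{quad}
Let $F_j$ have frequencies in $\{K_j/2<|k|\le K_j\}$, and put $\mu=\min K_j$ and $K=\max K_j$.
Then $\Lambda=0$ unless the two largest $K_j$ are comparable, and
\[
|\Lambda(F_0,F_1,F_2)|\ls\mu^s(\mu/K)^{1/10}\prod_j\|F_j\|_\Ltx.
\]
\end{lemma}

\begin{proof}
The first claim holds because the three frequencies add up to zero. We normalize $\|F_j\|_\Ltx=1$.

\emph{Step 1: Reduction.}
If the lowest frequency belongs to $F_2$, we use
\[
[[\wt F_0,\wt F_1],\wt F_2]=[[\wt F_2,\wt F_1],\wt F_0]-[[\wt F_2,\wt F_0],\wt F_1].
\]
In all cases it therefore suffices to estimate
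\[
\iint dt\,dt'\int_{I(t,t')}\Tr\big([\wt F(t),\wt G(t')]\,[\wt J(t''),\gamma]\big)dt''.
\]
Here $(F,G,J)$ is a permutation of $(F_0,F_1,F_2)$, $F$ has frequency $\mu$, $G$ and $J$ have frequencies comparable to $K$, and $I(t,t')$ is an interval, possibly empty.

Up to a constant, the Fourier kernel of $[\wt F(t),\wt G(t')]$ at $(\xi+\frac k2,\xi-\frac k2)$ is
\[
c(t,t';k,\xi)=e^{2it'k\cdot\xi}\int\wh F(t,l)\wh G(t',k-l)\sin\big(a\,l\cdot(k-l)\big)e^{2ial\cdot\xi}dl,\qquad a:=t-t'.
\]
The kernel of $[\wt J(t''),\gamma]$ at $(\xi-\frac k2,\xi+\frac k2)$ is
\[
\wh J(t'',-k)e^{-2it''k\cdot\xi}\big(g(\xi+\tfrac k2)-g(\xi-\tfrac k2)\big).
\]
We treat the two terms $g(\xi\pm\frac k2)$ separately.
Fix a Schwartz function $\beta$ with compactly supported Fourier transform and $|\beta|\ge1$ on the unit ball. Define functions of $(k,\xi)$ by
\begin{align*}
T(t,t')&:=1_{\{|k|\sim K\}}\beta(\xi\pm\tfrac k2)\,c(t,t';k,\xi),\\
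B(I)&:=(g/\beta)(\xi\pm\tfrac k2)\int_I\wh J(t'',-k)e^{-2it''k\cdot\xi}dt''.
\end{align*}
Let $\|\cdot\|$ and $\jb{\cdot,\cdot}$ be the norm and the bilinear pairing of $L^2_{k,\xi}$.
We have to bound
\[
\iint\jb{T(t,t'),B(I(t,t'))}\,dt\,dt'.
\]
By \eqref{aver} and \eqref{unit},
\begin{equation}\label{B}
\|B(I)\|\ls K^{-1/2}\|J\|_{L^2(I,L^2_x)}.
\end{equation}

\emph{Step 2: Two estimates for the commutator.}
Let $\varphi$ be supported in $\{|l|\le\mu\}$.
The $L^2_\xi$ norm of $\beta(\xi\pm\frac k2)\int\varphi(l)e^{2ial\cdot\xi}dl$ is $O(|a|^{-d/2}\|\varphi\|_2)$ by Plancherel's theorem, and $O(\mu^{d/2}\|\varphi\|_2)$ by the Cauchy--Schwarz inequality.
The sine in $c$ is $O(\min(1,|a|\mu K))$. Integrating in $k$, we obtain
\begin{equation}\label{T0}
\|T(t,t')\|\ls\vartheta(a)\|F(t)\|_2\|G(t')\|_2,\qquad\vartheta(a):=\frac{\mu^{d/2}\min(1,|a|\mu K)}{(1+|a|\mu)^{d/2}}.
\end{equation}
Since $d\ge3$, Young's inequality and the substitution $b=|a|\mu$ give
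\begin{equation}\label{T1}
\iint\|T(t,t')\|dt\,dt'\ls\mu^s\int_0^\infty b^{-3/2}\min(1,bK)db\ls\mu^sK^{1/2}.
\end{equation}

The Fourier transform of $T(t'+a,t')$ in $\xi$, with dual variable $z$, is supported in $|z-2t'k|\ls1+|a|\mu$.
For fixed $a,k,z$, this confines $t'$ to an interval of length $O((1+|a|\mu)/K)$.
Let $E\subset\R^2$ be measurable.
We use the Cauchy--Schwarz inequality in $t'$ on that interval, then \eqref{T0}, and then the Cauchy--Schwarz inequality in $a$:
\begin{align}
\Big\|\iint_ET(t,t')dt\,dt'\Big\|
&\ls\int\Big(\frac{1+|a|\mu}K\Big)^{\frac12}\vartheta(a)\Big(\int\|F(t'+a)\|_2^2\|G(t')\|_2^2dt'\Big)^{\frac12}da\notag\\
&\ls\Big(\frac{\mu^{d-1}}K\int_0^\infty b^{-2}\min(1,bK)^2db\Big)^{\frac12}\ls\mu^{s+\frac12}.\label{T2}
\end{align}

\emph{Step 3: The time ordering.}
Choose $0=\tau_0<\dots<\tau_m=\infty$ with $\|J\|^2_{L^2([\tau_{j-1},\tau_j],L^2_x)}=1/m$.
Let $I'(t,t')$ be obtained by moving each endpoint of $I(t,t')$ down to the nearest $\tau_j$.
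By \eqref{B}, $\|B(I)-B(I')\|\ls(mK)^{-1/2}$, and we pair this difference with \eqref{T1}.
The interval $I'$ takes $O(m^2)$ values, and on each set where it is constant we use \eqref{T2} and \eqref{B}.
Altogether
\[
|\Lambda|\ls\mu^s\big(m^{-1/2}+m^2(\mu/K)^{1/2}\big).
\]
Taking $m\sim(K/\mu)^{1/5}$ completes the proof.
\end{proof}

We now sum over the dyadic pieces of a test function $U$ and of $V,V'$.
The terms in which $V$ has the lowest frequency contribute at most a constant times
\[
\sum_{K\sim K'}\sum_{\mu\ls K}(\mu/K)^{1/10}\mu^s\|V_\mu\|_\Ltx\|U_K\|_\Ltx\|V'_{K'}\|_\Ltx\ls\|V\|_\cV\|U\|_{L^2_t\dH^{-s}_x}\|V'\|_\cV
\]
to $\Lambda(U,V,V')$. The same holds when $V'$ has the lowest frequency.
When $U$ has it, we use $\mu^s\|U_\mu\|_\Ltx\ls K^{2s}\|U\|_{L^2_t\dH^{-s}_x}$ and sum in the same way. Therefore
\begin{equation}\label{N2}
\|\cN_2(V,V')\|_\cV\ls\|V\|_\cV\|V'\|_\cV.
\end{equation}

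\subsection{Terms of higher order}
For a function $\alpha(t,x)$, let $\alpha S:L^2_x\to\Ltx$ be the operator $\phi\mapsto\alpha(t)S(t)\phi$.
Let $\Pi$ be as in \eqref{trace1}.
Complex interpolation between \eqref{trace1} and \eqref{FLLS}, the latter used for $F\in\cV$ and with weight $\frac1{d-1}$, gives $\|A(F)\Pi\|_{\fS^r}\ls R^s\|F\|_\Ltx$; compare \cite{BHLNS}.
Since $(\alpha S)^*(\alpha S)=A(|\alpha|^2)$, we get
\begin{equation}\label{half}
\|\alpha S\|_{\fS^{4d}}\ls\|\alpha\|_{L^4_tL^{2d}_x},\qquad\|\alpha S\Pi\|_{\fS^{2r}}\ls R^{s/2}\|\alpha\|_{L^4_tL^4_x}.
\end{equation}
The operator $\alpha_1\Pi D\alpha_2$ is the triangular truncation of $-i(\alpha_1S\Pi)(\ov{\alpha_2}S\Pi)^*$.
By the Gohberg--Kre\u\i n theorem and density,
\begin{equation}\label{link}
\|\alpha_1\Pi D\alpha_2\|_{\fS^p}\ls R^s\|\alpha_1\|\|\alpha_2\|,\qquad\frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Here, for each $j$, either $p_j=4d$ and $\alpha_j$ is measured in $L^4_tL^{2d}_x$, or $p_j=2r$ and it is measured in $L^4_tL^4_x$.
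If $p_1=p_2=4d$, then $\Pi$ and $R^s$ can be omitted.

\begin{lemma}\label{higher}
If $n=p+q\ge3$, then $\|R_{p,q}(V_1,\dots,V_n)\|_\cV\le C^n\prod_j\|V_j\|_\cV$.
\end{lemma}

\begin{proof}
We split each potential into its $\flat$ and $\sharp$ parts. This produces $2^n$ terms.

\emph{Step 1: At least two $\sharp$ factors.}
If both chains contain one, we use \eqref{prod2} with $a=b=c=s$.
Otherwise one chain is as in Lemma \ref{slow}, and the other has the form $D(V_ju)$ with $u\in\cS^s$.
We then use \eqref{prod1} and \eqref{slow2}, noting that $|k|^s\le|k|^{1/2}\jb k^s$.

\emph{Step 2: An estimate in $\Ltx$.}
Suppose that $V_i=V_i^\flat$ for all $i\ne j$. We claim that
\begin{equation}\label{L2}
\|R_{p,q}(V_1,\dots,V_n)\|_\Ltx\le C^n\|V_j\|_\Ltx\prod_{i\ne j}\|V_i\|_\cV.
\end{equation}
If $V_j$ has frequencies in a unit cube with center $k_0$, then $R_{p,q}$ has frequencies within $O(n)$ of $\pm k_0$.
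By almost orthogonality, it suffices to prove \eqref{L2} in this case.

Let $U\in C_c$ be a test function, and let $u,v$ be the two chains.
Factor each $F\in\{U,V_1,\dots,V_n\}$ as $F=F'F''$ with $|F'|=|F''|=|F|^{1/2}$.
Regarding $\ov{U'}u$ and $U''v$ as Hilbert--Schmidt operators from $\fh$ to $\Ltx$, we have
\begin{gather*}
\iint U\,\E[\ov uv]\,dxdt=\Tr\big((\ov{U'}u)^*(U''v)\big),\\
U''v=(U''DV_{p+1}')(V_{p+1}''DV_{p+2}')\cdots(V_n''S)Y_0,
\end{gather*}
and similarly for $\ov{U'}u$. (For $q=0$ the last line reads $U''v=(U''S)Y_0$.)
Every partial chain has frequencies in a ball of radius $O(n)$, centered at $0$ or at $k_0$.
So a projection $\Pi$ with $R=O(n)$ can be inserted next to each $D$ and $S$.

We apply \eqref{half} and \eqref{link}, with exponent $2r$ for the four factors of $U$ and $V_j$, and exponent $4d$ for the other $2(n-1)$ factors.
The reciprocals of these exponents add up to
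\[
\frac2r+\frac{n-1}{2d}=1+\frac{n-3}{2d}\ge1.
\]
H\"older's inequality in Schatten classes now gives \eqref{L2}.

\emph{Step 3: At most one $\sharp$ factor.}
We group the dyadic pieces according to the largest frequency $K$ and the first index $j$ at which it occurs.
This writes the term as $\sum_j\sum_KG_{j,K}$.
In $G_{j,K}$ the $j$-th potential is $(V_j)_K$, and the others are cut off to balls of radius at most $\min(K,1)$.
So $G_{j,K}$ satisfies \eqref{L2} and has frequencies in $\{|k|\le nK\}$. Since $s>0$,
\[
\Big\|\sum_KG_{j,K}\Big\|_\cV^2\ls n^{2s}\sum_KK^{2s}\|G_{j,K}\|_\Ltx^2\le C^{2n}\prod_i\|V_i\|_\cV^2.\qedhere
\]
\end{proof}

\subsection{General momentum distributions}
\begin{proof}[{\bf Proof of Proposition \ref{key}}]
First assume \eqref{unit}.
The bound on $\cN_n$, without the factor $[f]_\sigma^2$, is given by \eqref{N2} and Lemma \ref{higher}.
The term $\cC_nZ_0$ is a sum of at most $C^{n+1}$ expressions $\E[\ov uv]$.
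Here $u$ is a chain, and $v\in\cS^\sigma$ is either $SZ_0$ or of the form $DF$ with $F\in\cF^\sigma$.
If $u$ has no $\sharp$ factor, \eqref{slow2} bounds this expression in $L^2_t\dH^{\sigma_*}_x$, because $\frac12\le\sigma_*\le\sigma+\frac12$.
Otherwise $u\in\cS^s$, and \eqref{prod2} bounds it in $L^2_t\dH^\sigma_x$.

For general $f$, let $f_N=f1_{\{N/2<|\xi|\le N\}}$ and $b_N=\|f_N\|_\infty$.
The corresponding fields $Y^N$ take values in mutually orthogonal subspaces $\fh_N$ of $\fh$, and so do the fields $S_VY^N_0$.
Let $Z_0^N$ be the projection of $Z_0$ onto $\fh_N$.
We have $Y^N(t,x)=b_NN^{d/2}Y'(N^2t,Nx)$ for a steady state $Y'$ satisfying \eqref{unit}.
The matching rescaling $V\mapsto N^2V(N^2t,Nx)$ is an isometry of $\cV$.

Hence, for $\|V_j\|_\cV\le1$, the contribution of $Y^N$ to $\cN_n$ has norm at most $C^nb_N^2N^{d-2}$ in $\cV$.
Its two contributions to $\cC_nZ_0$ have norms at most
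\[
C^{n+1}b_NN^{s+a-\sigma}\|Z_0^N\|_{L^2_\omega\dH^\sigma_x}\quad\text{in }L^2_t\dH^a_x,\qquad a=\sigma_*\text{ and }a=\sigma.
\]
Since $2(\sigma_*-\sigma)=(1-2\sigma)_+$, we can sum in $N$ by \eqref{size} and the Cauchy--Schwarz inequality.
The linear terms add up to $MV$ on bounded time intervals, by \eqref{M} and $f\in L^2$.
In particular $\sum_N\E[|S_VY_0^N|^2]$ converges in $L^1_{\rm loc}$, so $\sum_NS_VY_0^N$ converges in $L^2_{\rm loc}\fh$.
Its sum is $S_VY_0$, because $\sum_NY_0^N$ converges to $Y_0$ in $\cB^s$ by \eqref{size}.
\end{proof}

\section{Proof of the main results}
\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The operator $w*$ maps $\dH^a$ to $\dH^s$ for $\sigma\le a\le s$.
Let $\frac1q=\frac12+\frac{s-\sigma}d$.
By \eqref{wcond} and the H\"older and Hausdorff--Young inequalities in Lorentz spaces, $\|w*u\|_{\dH^s}\ls\||\na|^\sigma u\|_{L^q}$; for $\sigma=s$ this is immediate.
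With \eqref{prod2}, this gives $\|w*\E[\ov uv]\|_\cV\ls\|u\|_{\cS^\sigma}\|v\|_{\cS^\sigma}$.

Let $\Phi(V)$ be the right side of \eqref{IVP*}, and let $\varepsilon=\|Z_0\|_{L^2_\omega\dH^\sigma_x}\le1$.
By Proposition \ref{key}, the series for $S_VZ_0$, and \eqref{Pen}, small real potentials satisfy
\begin{align*}
\|\Phi(V)\|_\cV&\le C(\varepsilon+\|V\|_\cV^2),\\
\|\Phi(V)-\Phi(V')\|_\cV&\le C(\varepsilon+\|V\|_\cV+\|V'\|_\cV)\|V-V'\|_\cV.
\end{align*}
Fix a small $\delta>0$, and then take $\varepsilon_0\ll\delta$.
Then $\Phi$ is a contraction on the ball of radius $\delta$, and its fixed point satisfies $\|V\|_\cV\le2C\varepsilon\le\delta/2$.
The same estimates show that $V$ is a Lipschitz function of $Z_0$.

The map $\Phi$ is causal.
So the potential $V'$ of another solution agrees with $V$ on every interval $[0,T]$ on which its norm is at most $\delta$.
Its norm there is then at most $\delta/2$, and continuity in $T$ gives $V'=V$.

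We have $S(-t)Z'=\cW(t)Z_0$ and $S(-t)Z''=(\cW(t)-1)Y_0$. Also $\|Y_0\|_{\cB^a}\ls\||\xi|^af\|_\infty$, which is $O([f]_\sigma)$ for $a=s$.
So \eqref{wave} gives the bounds and the scattering.
Finally, if $\sigma=s$, then
\begin{equation}\label{rho}
(1-L)\rho=\cN(V)+2\re\cC(V)Z_0+\E[|S_VZ_0|^2]\in\cV,
\end{equation}
and \eqref{Pen} gives the bound on $\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{measure}}]
Let $\cE\subset L^2_tL^d_x$ be the space of real potentials with norm
\[
\|V\|_\cE:=\|V^\flat\|_{L^2_t\dH^{1/2-\theta}_x}+\|V^\sharp\|_{L^2_t(L^2_x\cap L^d_x)}.
\]
As in \cite{CS2}, we separate the first iterate. Write $Z=Y_1+Z_1$, where
\[
Y_1=D(V^\flat Y),\qquad Z_1=SZ_0+D(V^\sharp Y)+D(V(Y_1+Z_1)).
\]
Let $\zeta$ be the profile of $Y_1$ in \eqref{profile}, viewed as an $L^2(\nu)$-valued function.
Then $\||\na|^b\zeta(t,x)\|_{L^2(\nu)}=\|D((|\na|^bV^\flat)Y)(t,x)\|_\fh$. So Lemma \ref{RS} gives
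\begin{equation}\label{zeta}
\|\zeta\|_{\cS^b}\ls\|V\|_\cE\qquad\text{for all }b\ge1-\theta.
\end{equation}
The assumption on $\theta$ implies
\[
1-\theta\le\tfrac{d-1}4\le s,\qquad\tfrac d2-2+\theta\ge\max(0,\tfrac12-\theta).
\]
The second inequality gives $\cE\subset L^2_tL^{d/(2-\theta)}_x$.
By \eqref{zeta}, $Y_1\in L^4_tL^p_x\fh$ with $\frac1p=\frac1r-\frac{1-\theta}d$. Hence $\|VY_1\|_{\cF^0}\ls\|V\|_\cE^2$.
For small $V$ we can therefore solve for $Z_1$, and $\|Z_1\|_{\cS^0}\ls\varepsilon+\|V\|_\cE$, where $\varepsilon=\|Z_0\|_{L^2_\omega L^2_x}\le1$.

Now $\rho=MV+G(V)$, where
\[
G(V)=2\re\E\big[\ov Y(SZ_0+D(VZ))\big]+\E[|Y_1|^2]+2\re\E[\ov{Y_1}Z_1]+\E[|Z_1|^2].
\]
The first term lies in $L^2_t\dH^{1/2}_x$ by Lemma \ref{RS}.
So does the second, by \eqref{prod2} applied to $\zeta$ with $a=b=\frac{d-1}4$ and $c=\frac12$.
The third lies in $\Ltx$, since \eqref{zeta} with $b=s$ gives $Y_1\in L^4_tL^{2d}_x\fh$.
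The fourth lies in $L^2_tL^{d'}_x$.
Thus $G(V)$ has norm $O(\varepsilon+\|V\|_\cE^2)$ in the sum of these three spaces.

The operator $w*$ maps this sum to $\cE$.
At low frequencies this follows from $|\wh w|\ls|k|^\theta$ and Bernstein's inequality.
At high frequencies it follows from Young's inequality, by which $w*$ maps $L^2+L^{d'}$ to $L^2\cap L^d$.
Next, $(1-L)^{-1}$ is bounded on $\cE$.
Only the $L^2_tL^d_x$ norm of the $\sharp$ part needs an argument. For it we write $(1-L)^{-1}=1+w*M(1-L)^{-1}$ and use Lemma \ref{linear}(ii).

So $V\mapsto(1-L)^{-1}w*G(V)$ preserves a small ball of $\cE$.
All the estimates above are multilinear, so its Lipschitz constant is $O(\varepsilon+\|V\|_\cE+\|V'\|_\cE)$. It therefore has a fixed point.

The first two terms of $G(V)$ also lie in $L^\infty_tL^2_x$; for the second, use \eqref{zeta} with $b=d/4$.
Hence $V\in L^2_{\rm loc}L^2_x$, and $Y_1$ and $Z$ belong to the stated class.
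In this class, $Z\mapsto V\in L^2([0,T],L^2\cap L^d)$ is locally Lipschitz by the H\"older and Young inequalities. Uniqueness follows from the Strichartz estimates on short intervals.

Finally, $S(-t)Z_1(t)$ converges in $L^2_\omega L^2_x$, by \eqref{str} and Lemma \ref{RS}.
The profile of $\int_t^\infty S(t-\tau)(V^\flat Y)d\tau$ has $\dH^{1-\theta}$ norm $O(\|V^\flat\|_{L^2([t,\infty),\dH^{1/2-\theta})})$, which tends to zero.
The embedding $\dH^{1-\theta}\subset L^q$ completes the proof.
\end{proof}

\section{Proof of the sharpness results}
Let $f$ be as in Theorems \ref{growth} and \ref{lowdim}.
Fix a radial $\chi\in C_c^\infty(\{|\xi|<\frac14\})$ with $\chi\ge0$ and $\chi(0)>0$.
For a real Schwartz function $\psi$ with frequencies in $\{|k|\le\frac14\}$, define
\[
Z_\psi:=\psi(x)\chi(P)Y_0,\qquad p_\psi:=\E[\ov YSZ_\psi].
\]
Since $f=1$ on the support of $\chi$,
\begin{equation}\label{ppsi}
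\|Z_\psi\|_{L^2_\omega L^2_x}=\|\chi\|_2\|\psi\|_2,\qquad\wh{p_\psi}(t,k)=\wh\psi(k)e^{-it|k|^2}\wh\chi(2tk).
\end{equation}
For $\re p_\psi$, the factor $e^{-it|k|^2}$ is replaced by $\cos(t|k|^2)$.

\begin{proof}[{\bf Proof of Theorem \ref{growth}}]
Fix a real Schwartz function $\psi\ne0$ with frequencies in $\{1\le|k|\le2\}$.
For $\la\ge8$ let $\psi_\la=\la^{-3/2}\psi(\cdot/\la)$, $Z_\la=Z_{\psi_\la}$ and $p_\la=p_{\psi_\la}$.
By \eqref{ppsi} and the local integrability of $|\xi|^{-1}$,
\begin{equation}\label{plambda}
\|Z_\la\|_{L^2_\omega(\dH^{-1/2}_x\cap\dH^{1/2}_x)}\ls1,\qquad\|p_\la\|_{L^2_t\dH^b_x}\sim\la^{\frac12-b}.
\end{equation}
By dominated convergence, $\la^{-1}\|\re p_\la\|_\Ltx^2\to c_1>0$.

For $Z_0$ in the open ball of radius $\varepsilon$, define
\[
\ell_\la(Z_0):=\la^{-1}\iint\rho\,\re p_\la\,dxdt.
\]
By \eqref{plambda},
\begin{equation}\label{ell}
|\ell_\la(Z_0)|\ls\la^{b-\frac12}\|\rho\|_{L^2_t\dH^b_x}.
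\end{equation}
Here $\cV=L^2_t\dH^{1/2}_x$ and $V=c\rho$, and $M$ is bounded on $\cV$ by Lemma \ref{linear}(i).
So \eqref{rho} and Proposition \ref{key} show that, for two data in the ball,
\[
\big\|\rho-\rho'-2\re\E[\ov YS(Z_0-Z_0')]\big\|_\cV\le C(|c|+\varepsilon)\|Z_0-Z_0'\|_{L^2_\omega\dH^{1/2}_x}.
\]
Thus $\ell_\la$ is continuous. If $|c|$ and $\varepsilon$ are small, then also
\[
\ell_\la(Z_0+\eta Z_\la)-\ell_\la(Z_0)\ge c_1\eta
\]
for all small $\eta>0$ and all large $\la$. It follows that the closed sets
\[
\mathcal A_n:=\{Z_0:|\ell_\la(Z_0)|\le n\la^{-1/n}\text{ for all }\la\ge n\},\qquad n\ge8,
\]
have empty interior.
Let $Z_0$ belong to none of them. By \eqref{ell}, $\rho\notin L^2_t\dH^b_x$ for $b<\frac12$.

Suppose that $\|Z(t)\|_{L^2_\omega\dH^{1/2}_x}$ stays bounded along a sequence $t\to\infty$.
Then the same is true of $(\cW(t)-1)Y_0$, so $T:=|\na|^{1/2}(\cW_+-1)g(P)$ is Hilbert--Schmidt.
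Let $B_\la=\psi_\la(x)\chi(P)$. Since $g(P)B_\la=B_\la$,
\[
\Tr\big(B_\la(\cW_+-1)\big)=\Tr\big(B_\la|\na|^{-1/2}T\big)=O(1).
\]
On the other hand, with $V=V'V''$ as in Section 5.2,
\[
\cW_+-1=-iA(V)-i\sum_{n\ge1}(\ov{V'}S)^*(V''DV')^n(V''S).
\]
By \eqref{half} and \eqref{link}, the sum converges in $\fS^3$.
The Birman--Solomyak bound \cite[Theorem 4.5]{Si} states that $\|u(x)v(P)\|_{\fS^p}\ls\|u\|_{\ell^pL^2}\|v\|_{\ell^pL^2}$ for $1\le p\le2$, where $\ell^pL^2$ refers to unit cubes.
It shows that $B_\la\in\fS^1$ and $\|B_\la\|_{\fS^{3/2}}\ls\la^{1/2}$. Therefore
\[
(2\pi)^{-3}c\iint\rho\,p_\la\,dxdt=\Tr(B_\la A(V))=O(\la^{1/2}).
\]
So $\ell_\la(Z_0)=O(\la^{-1/2})$, and $Z_0$ belongs to some $\mathcal A_n$. This is a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lowdim}}]
Take a real radial $\wh w\in C_c^\infty(\{|k|<1\})$ with $\wh w=c>0$ near $0$ and $|\wh w|\le c$.
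We choose $c$ so that $c\int_0^\infty\tau|\wh g(\tau)|d\tau\le1$, writing radial functions as functions of the radius.
By Lemma \ref{linear}(i), $c\|\kappa_k\|_{L^1}\le\frac12$ and \eqref{Pen} holds.
The nonlinearity is locally Lipschitz in $Z\in L^2_\omega H^1_x$.
So there is a unique local solution, and it continues as long as $V\in L^1_tL^2_x$.

\emph{Step 1: The data.}
Let $h\in L^1(0,\infty)$ solve
\[
h(\tau)=2c\wh\chi(2\tau)-2c\int_0^\tau(\tau-\tau')\wh g(2(\tau-\tau'))h(\tau')d\tau'.
\]
The kernel has $L^1$ norm at most $\frac12$, and $\int_0^\infty\wh\chi(2\tau)d\tau>0$ by Fourier inversion. Hence $\int h\ne0$.
For a real even $\wh\psi\in C_c^\infty(\R^d\setminus\{0\})$, define $F$ by $\wh F(\tau,k)=\wh\psi(k)h(\tau|k|)$. Then
\[
\int_0^\infty F(\tau,0)d\tau=(2\pi)^{-d}\Big(\int h\Big)\int\frac{\wh\psi(k)}{|k|}dk.
\]
For $d\le2$, $|k|^{-1}$ is not square integrable near $0$.
So we can choose $\psi$ with $\|\chi\|_2\|\psi\|_2\le\min(\varepsilon,1)$, and then $T<\infty$, such that $\int_0^TF(\tau,0)d\tau=\pi$.
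Put $\psi_\la=\la^{-1}\psi(\cdot/\la)$ and $Z_0=Z_{\psi_\la}$, with $\la$ large. Then $\|Z_0\|_{L^2_\omega L^2_x}\le\min(\varepsilon,1)$.
Below, $0\le t\le\la T$, and constants may depend on $\psi$ and $T$ but not on $\la$.

\emph{Step 2: The linearized solution.}
The operator $Q=XX^*-\gamma$ solves
\[
i\partial_tQ=[-\Delta,Q]+[V,\gamma]+[V,Q],\qquad V=w*\rho[Q].
\]
Let $(Q_1,V_1)$ solve this system without the term $[V,Q]$, with $Q_1(0)=Z_0Y_0^*+Y_0Z_0^*$.
Then $(1-L)V_1=2c\re p_{\psi_\la}$, and so $|\wh{V_1}(t,k)|\ls|\wh{\psi_\la}(k)|$.
In particular $\|V_1(t)\|_\infty+\|\na V_1(t)\|_2\ls\la^{-1}$.

Put $F_\la(\tau,x)=\la V_1(\la\tau,\la x)$.
By \eqref{M} and \eqref{ppsi}, the source and the kernel of the Volterra equation for $\wh{F_\la}$ converge uniformly to those of the equation for $\wh F$.
Hence $\wh{F_\la}\to\wh F$ uniformly on $[0,T]\times\operatorname{supp}\wh\psi$.

The kernel $q(t,k,\xi)=Q_1(t)(\xi+k,\xi)$ equals
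\begin{multline*}
e^{-it(|k|^2+2k\cdot\xi)}\wh{\psi_\la}(k)\big(\chi(\xi)+\chi(\xi+k)\big)\\
-i\int_0^te^{-i(t-\tau)(|k|^2+2k\cdot\xi)}\wh{V_1}(\tau,k)\big(g(\xi)-g(\xi+k)\big)d\tau.
\end{multline*}
Since $t|k|\ls1$ on its support, $|q|+|\na_\xi q|\ls|\wh{\psi_\la}(k)|1_{\{|\xi|\le2\}}$.
Let $U$ have frequencies in the unit ball, and put $\|Q\|_*=\|\jb\na Q\jb\na\|_{\fS^2}$.
The kernel of $[U,Q_1]$ is $(2\pi)^{-d}\int\wh U(l)(q(k-l,\xi)-q(k-l,\xi+l))dl$, and $\|\wh{\psi_\la}\|_1\ls\la^{-1}$.
By the Young and Bernstein inequalities,
\begin{equation}\label{comm}
\|[U,Q_1]\|_*\ls\la^{-1}\|\na U\|_2,\qquad\|[U,Q']\|_*\ls\|U\|_\infty\|Q'\|_*\quad\text{for any }Q'.
\end{equation}

\emph{Step 3: The remainder.}
Let $Q_2=Q-Q_1$ and $V_2=V-V_1$, and set
\[
m(t)=\sup_{[0,t]}\|Q_2\|_*+\|V_2\|_{L^2([0,t],\dH^{1/2})}.
\]
Then $Q_2$ solves the linearized system with source $[V,Q]$, and $\|Q_2(0)\|_*=\|Z_0Z_0^*\|_*\ls\la^{-1}$.
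We bound $V_2$ by \eqref{Pen}, Minkowski's inequality and \eqref{aver} with the weight $\jb\xi^{-1}\jb{\xi+k}^{-1}$.
We bound the contribution of $[V_2,\gamma]$ to $Q_2$ by \eqref{aver}, using $g(\xi)-g(\xi+k)=O(|k|)$. This gives
\[
m(t)\ls\la^{-1}+\int_0^t\|[V,Q]\|_*d\tau.
\]
We also have $\|V_2\|_2\ls\|Q_2\|_*$. Splitting the frequencies at $|k|=1/\la$, we get
\[
\|V_2\|_\infty\ls\la^{-1/2}\|Q_2\|_*+(\log\la)^{1/2}\|V_2\|_{\dH^{1/2}},
\]
and thus $\|V_2\|_{L^1([0,t],L^\infty)}\ls\la^{2/3}m(t)$. Now \eqref{comm} yields
\[
m(t)\ls\la^{-1}+\la^{-1/2}m(t)+\la^{-1}\int_0^tm(\tau)d\tau+\la^{2/3}m(t)^2.
\]
By Gronwall's lemma and continuity, for large $\la$ the solution exists on $[0,\la T]$ and $m\ls\la^{-1}$ there.
So $\|V_2\|_{L^1([0,\la T],L^\infty)}\ls\la^{-1/3}$.

\emph{Step 4: The phase shift.}
For $\tau\le T$ the operators
\[
\la\wt{V_1}(\la\tau)=(2\pi)^{-d}\int\wh{F_\la}(\tau,k)e^{ik\cdot(x/\la+2\tau P)}dk
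\]
are uniformly bounded on $L^2_x$, and they converge strongly to $F(\tau,2\tau P)$.
By the Dyson series and Step 3, $\cW(\la T)$ converges strongly to the Fourier multiplier with symbol $\exp(-i\int_0^TF(\tau,2\tau\xi)d\tau)$.
This symbol is continuous and equals $-1$ at $\xi=0$, where $f=1$. Therefore
\[
\liminf_{\la\to\infty}\|(\cW(\la T)-1)Y_0\|_{\cB^0}\ge2(2\pi)^{d/2}.
\]
Since $\|S_VZ_0\|_{\cB^0}\le1$, we conclude that $\|Z(\la T)\|_{\cB^0}\ge1$ for large $\la$.
\end{proof}

\end{document}
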